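\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\CATS}{\mathsf{CAT}}
\DeclareMathOperator{\aut}{aut}
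\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of the Homotopy Colimit Formula]
{A short proof of the Homotopy Colimit Formula for Euler characteristics of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiore, L\"uck, and Sauer expressed the finiteness obstruction, the Euler
characteristic, and the $L^2$-Euler characteristic of a homotopy colimit of
categories as alternating sums of the invariants of the vertex categories. We
give a short algebraic proof of their theorem in its full generality. Induction
from a vertex category to the homotopy colimit is exact, and it turns the
constant module into the restriction of a representable module over the indexing
category. All of the formulas are therefore instances of additivity along a
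single exact sequence of modules. The same proof works for pseudo functors.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

Fiore--L\"uck--Sauer~\cite{FLS1} defined the finiteness obstruction and several
Euler characteristics of a small category by resolving its constant module
$\uR$. In~\cite{FLS2} they computed these invariants for the homotopy colimit
$\calh$ of a diagram $\calc\colon\cali\to\CATS$, assuming that the classifying
$\cali$-space $E\cali$ has a finite model. If the $n$-cells
$\lambda\in\Lambda_n$ of the model are based at the objects $i_\lambda$, then
their Homotopy Colimit Formula \cite[Theorem~4.1]{FLS2} reads, in the case of
the Euler characteristic,
\[
\chi(\calh;R)=\sum_{n\geq0}(-1)^n\sum_{\lambda\in\Lambda_n}\chi(\calc(i_\lambda);R).
\]
The complete statement has seven parts and is Theorem~\ref{the:main} below. The
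original proof assembles a classifying $\calh$-space from the bar constructions
of the categories $\calc(i)$, and then analyzes it with the homotopy theory of
spaces over a category.

The purpose of this article is to prove all seven parts without constructing
any space over $\calh$, or any chain complex in its place. Let
$\pi\colon\calh\to\cali$ be the projection and
$\alpha(i)\colon\calc(i)\to\calh$ the inclusion. The Yoneda Lemma shows that
induction with $\alpha(i)$ is exact and that
\[
\alpha(i)_*\uR\;\cong\;\pi^*R\mor_\cali(?,i).
\]
Restricting the cellular chains of $E\cali$ along $\pi$ thus gives a finite exact
sequence
\begin{equation}\label{equ:intro}
0\to\bigoplus_{\lambda\in\Lambda_s}\alpha(i_\lambda)_*\uR\to\cdots\to
\bigoplus_{\lambda\in\Lambda_0}\alpha(i_\lambda)_*\uR\to\uR\to0,
\end{equation}
and the Homotopy Colimit Formula says that the invariants are additive along it.

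The homotopy pushout shows how little is involved. For
$\cali=\{k\leftarrow j\to\ell\}$, the sequence is
\[
0\to\alpha(j)_*\uR\to\alpha(k)_*\uR\oplus\alpha(\ell)_*\uR\to\uR\to0.
\]
Its value at an object over $j$ is $0\to R\to R\oplus R\to R\to0$, and its value
at any other object is $0\to0\to R\to R\to0$. Additivity gives the
inclusion-exclusion formula for each of the invariants.

Section~\ref{sec:invariants} contains the definitions, together with proofs of
two routine lemmas about them. In Section~\ref{sec:modules} we establish
\eqref{equ:intro}, and in Section~\ref{sec:formula} we deduce the theorem and
its version for pseudo functors. Two examples follow in
Section~\ref{sec:examples}. In Section~\ref{sec:comparison} we compare the proof
with earlier work, including the argument of Serre~\cite{Serre} for groups on
which it is patterned. No result of~\cite{FLS1} or~\cite{FLS2} is used. Beyond
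elementary homological algebra, we rely only on the basic properties of the von
Neumann dimension in Theorem~\ref{the:dimension} and on the standard description
\eqref{equ:homology} of the homology of a category.

\tableofcontents

\section{Finiteness Obstructions and Euler Characteristics of Modules}
\label{sec:invariants}

We begin with the definitions of L\"uck~\cite{Lueck1989} and
Fiore--L\"uck--Sauer~\cite{FLS1}, which we phrase for arbitrary modules. The
letters $\Gamma$ and $\Delta$ denote small categories, and $R$ is a commutative
ring with unit. A category is \emph{directly finite} if $vu=\id$ implies
$uv=\id$, and it is an \emph{EI-category} if all of its endomorphisms are
invertible.

An \emph{$R\Gamma$-module} is a functor from $\Gamma^{\mathrm{op}}$ to
$R$-modules, and $\uR$ is the constant one with value $R$. Exactness is tested
objectwise. The free modules are the direct sums of modules $R\mor_\Gamma(?,x)$,
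and the projective modules are their direct summands. The Grothendieck group of
the finitely generated projective modules is $K_0(R\Gamma)$.

A functor $F\colon\Gamma\to\Delta$ has an exact \emph{restriction} functor
$F^*N=N\circ F$, whose left adjoint is the \emph{induction} functor
\[
(F_*M)(y)=M\otimes_{R\Gamma}R\mor_\Delta(y,F(?)).
\]
This $R$-module is generated by symbols $m\otimes\varphi$, for $m\in M(x)$ and
$\varphi\colon y\to F(x)$, subject to linearity in $m$ and the relations
$M(g)m'\otimes\varphi=m'\otimes F(g)\varphi$. The Yoneda Lemma gives
\begin{equation}\label{equ:Yoneda}
M\otimes_{R\Gamma}R\mor_\Gamma(x,?)\cong M(x),\qquad
F_*R\mor_\Gamma(?,x)\cong R\mor_\Delta(?,F(x)).
\end{equation}
Hence $F_*$ preserves each of the properties free, projective, and finitely
generated, and it induces a homomorphism $F_*$ on $K_0$. Induction to the
terminal category is the colimit functor $-\otimes_{R\Gamma}\uR$. For any
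projective resolution $P_*$ of $\uR$, the homology of the classifying space
$B\Gamma$ is given by
\begin{equation}\label{equ:homology}
H_n(B\Gamma;R)\cong H_n(P_*\otimes_{R\Gamma}\uR),
\end{equation}
see Quillen~\cite[\S1]{Quillen}.

Write $R[x]$ for the group ring of $\aut(x)$. The \emph{splitting functor} $S_x$
assigns to $M$ the right $R[x]$-module
\[
S_xM=M(x)\Big/\sum_{u\colon x\to x'\text{ not invertible}}M(u)\bigl(M(x')\bigr).
\]
It is additive and commutes with arbitrary direct sums.

Let $\iso(\Gamma)$ be the set of isomorphism classes $\overline{x}$ of objects.
Let $U(\Gamma)$ be the group of finitely supported functions
$\iso(\Gamma)\to\IZ$, and $U^{(1)}(\Gamma)$ the group of absolutely summable
functions $\iso(\Gamma)\to\IR$. On both groups, $\epsilon$ denotes the sum of
all values, and $F_*$ denotes summation over the fibers of
$\iso(\Gamma)\to\iso(\Delta)$. Thus $\epsilon\circ F_*=\epsilon$.

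As in~\cite{FLS2}, whenever Euler characteristics over $R$ are discussed we fix
an integer-valued rank $\rk_R$ of finitely generated $R$-modules which is
additive on short exact sequences and has $\rk_R(R)=1$.

\begin{definition}[Finiteness obstruction and Euler characteristic]
An $R\Gamma$-module $M$ is \emph{of type (FP$_R$)}, respectively \emph{(FF$_R$)},
if it has a resolution $P_*$ of finite length by finitely generated projective,
respectively free, modules. Its \emph{finiteness obstruction} is then
\[
o(M)=\sum_{n\geq0}(-1)^n[P_n]\in K_0(R\Gamma).
\]
The category $\Gamma$ is of one of these types if $\uR$ is. In that case we put
\[
o(\Gamma;R)=o(\uR),\qquad
\chi_f(\Gamma;R)=\rk_{R\Gamma}o(\Gamma;R),\qquad
\chi(\Gamma;R)=\epsilon\bigl(\chi_f(\Gamma;R)\bigr),
\]
where $\rk_{R\Gamma}\colon K_0(R\Gamma)\to U(\Gamma)$ sends $[P]$ to the function
$\overline{x}\mapsto\rk_R(S_xP\otimes_{R[x]}R)$. We also write
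$\chi(B\Gamma;R)=\sum_n(-1)^n\rk_RH_n(B\Gamma;R)$ when the total homology is
finitely generated.
\end{definition}

For the $L^2$-invariants, let $\caln(G)\supseteq\IC G$ be the von Neumann algebra
of a group $G$. Every $\caln(G)$-module $V$ has a dimension
$\dim_{\caln(G)}V\in[0,\infty]$. We abbreviate $\caln(\aut(x))$ to $\caln(x)$.

\begin{theorem}[Von Neumann dimension, Theorems 6.5, 6.7, and 6.29 of
L\"uck~\cite{Lueck2002}]\label{the:dimension}\leavevmode
\begin{enumerate}
\item The dimension is additive on short exact sequences, and the dimension of a
directed union of submodules is the supremum of their dimensions. In particular
it is additive on arbitrary direct sums.
\item For an injective group homomorphism $K\to G$, the map $\IC K\to\IC G$
extends to a ring homomorphism $\caln(K)\to\caln(G)$, and the functor
$-\otimes_{\caln(K)}\caln(G)$ is exact and preserves dimensions.
\end{enumerate}
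\end{theorem}

\begin{definition}[$L^2$-Euler characteristic]
For a $\IC\Gamma$-module $M$ with projective resolution $P_*$, put
\[
H_n^{(2)}(M;x)=H_n\bigl(S_xP_*\otimes_{\IC[x]}\caln(x)\bigr),\qquad
b_n^{(2)}(M;x)=\dim_{\caln(x)}H_n^{(2)}(M;x).
\]
We call $M$ \emph{of type ($L^2$)} if
$\sum_{\overline{x}}\sum_nb_n^{(2)}(M;x)<\infty$, and we then define
$\chi_f^{(2)}(M)\in U^{(1)}(\Gamma)$ to be the function
$\overline{x}\mapsto\sum_n(-1)^nb_n^{(2)}(M;x)$. The category $\Gamma$ is of type
($L^2$) if $\uC$ is. In that case we put
\[
\chi_f^{(2)}(\Gamma)=\chi_f^{(2)}(\uC),\qquad
\chi^{(2)}(\Gamma)=\epsilon\bigl(\chi_f^{(2)}(\Gamma)\bigr).
\]
\end{definition}

These definitions are independent of $P_*$, because projective resolutions are
unique up to chain homotopy equivalence. Each of the three types is closed under
finite direct sums, and $o$ and $\chi_f^{(2)}$ are additive on such sums. The
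following extension is standard, compare \cite[Theorem~11.2]{Lueck1989} and
\cite[Lemma~5.7]{FLS1}.

\begin{lemma}[Additivity]\label{lem:additivity}
Let $0\to M_s\to\cdots\to M_0\to M\to0$ be an exact sequence of
$R\Gamma$-modules.
\begin{enumerate}
\item\label{add:o} If all $M_n$ are of type (FP$_R$), respectively (FF$_R$), then
so is $M$, and $o(M)=\sum_n(-1)^no(M_n)$.
\item\label{add:L2} If $R=\IC$ and all $M_n$ are of type ($L^2$), then so is $M$,
and $\chi_f^{(2)}(M)=\sum_n(-1)^n\chi_f^{(2)}(M_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By cutting the sequence at the kernel of $M_0\to M$ and inducting on $s$, we may
assume $s=1$. Lift $M_1\to M_0$ to a map $Q_*\to P_*$ of projective resolutions.
Its mapping cone $D_*$, with $D_n=P_n\oplus Q_{n-1}$, is a projective resolution
of $M$. Choosing $P_*$ and $Q_*$ finite projective, respectively finite free,
proves~\ref{add:o}.

The sequence $0\to P_*\to D_*\to\Sigma Q_*\to0$ splits in each degree, so it
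remains exact under $S_x(-)\otimes_{\IC[x]}\caln(x)$. We get a long exact
sequence
\[
\cdots\to H_1^{(2)}(M;x)\to H_0^{(2)}(M_1;x)\to H_0^{(2)}(M_0;x)
\to H_0^{(2)}(M;x)\to0.
\]
Thus $b_n^{(2)}(M;x)\leq b_n^{(2)}(M_0;x)+b_{n-1}^{(2)}(M_1;x)$, and $M$ is of
type ($L^2$). Write the long exact sequence as $\cdots\to V_1\to V_0\to0$. By
additivity of the dimension, $\sum_{k\leq m}(-1)^k\dim V_k$ is, up to sign, the
dimension of the image of $V_{m+1}\to V_m$. This tends to $0$ because
$\sum_k\dim V_k<\infty$. Hence
$\chi_f^{(2)}(M)-\chi_f^{(2)}(M_0)+\chi_f^{(2)}(M_1)$ vanishes at every
$\overline{x}$.
\end{proof}

The second lemma is a version for modules of the naturality of the splitting of
$K_0$, for which see \cite[Theorem~10.34]{Lueck1989} and
\cite[Lemma~3.15]{FLS1}.

\begin{lemma}[Splitting and induction]\label{lem:splitting}
Let $F\colon\Gamma\to\Delta$ be a functor between directly finite categories
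which reflects isomorphisms, that is, $u$ is invertible whenever $F(u)$ is. For
an object $y$ of $\Delta$, let $X_y$ be a set of representatives for the classes
$\overline{x}\in\iso(\Gamma)$ with $F(x)\cong y$. For $x\in X_y$ choose an
isomorphism $\theta_x\colon y\to F(x)$, and map $\aut(x)$ to $\aut(y)$ by
$g\mapsto\theta_x^{-1}F(g)\theta_x$. Then for projective $R\Gamma$-modules $P$
there is a natural $R[y]$-isomorphism
\[
\bigoplus_{x\in X_y}S_xP\otimes_{R[x]}R[y]\xrightarrow{\ \cong\ }S_yF_*P.
\]
\end{lemma}

\begin{proof}
For $m\in P(x)$ and $h\in\aut(y)$, send $[m]\otimes h$ to $[m\otimes\theta_xh]$.
For any $u\colon x\to x'$ and $m'\in P(x')$ we have
\[
P(u)m'\otimes\theta_xh=m'\otimes F(u)\theta_xh
=(F_*P)\bigl(F(u)\theta_xh\bigr)(m'\otimes\id).
\]
If $u$ is not invertible, then neither is $F(u)\theta_xh$, and this element
vanishes in $S_yF_*P$. If $u\in\aut(x)$, the first equality says that our map is
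balanced over $R[x]$. So the map is well defined. It is $R[y]$-linear and natural
in $P$, and both sides commute with direct sums. We may therefore assume
$P=R\mor_\Gamma(?,z)$.

In a directly finite category, a composite $wu$ can be invertible only if $u$ is.
Hence $S_xP$ is the free $R$-module on the isomorphisms $x\to z$, and $S_yF_*P$
is the free $R$-module on the isomorphisms $y\to F(z)$. If $F(z)\not\cong y$,
both sides are zero. Otherwise we may assume $z\in X_y$. The left side is then
$R[y]$, and the map is the bijection of bases $h\mapsto\theta_zh$.
\end{proof}

\section{Modules over a Homotopy Colimit}\label{sec:modules}

This section contains the main step. Fix a small category $\cali$ and a functor
$\calc$ from $\cali$ to the category $\CATS$ of small categories.

\begin{definition}[Homotopy colimit]
The \emph{homotopy colimit}, or Grothendieck construction,
$\calh=\hocolim_\cali\calc$ has an object $(i,c)$ for each object $i$ of $\cali$
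and each object $c$ of $\calc(i)$. Its morphism sets are
\begin{equation}\label{equ:morphisms}
\mor_\calh\bigl((j,d),(i,c)\bigr)
=\coprod_{u\colon j\to i}\mor_{\calc(i)}\bigl(\calc(u)(d),c\bigr).
\end{equation}
We write their elements as pairs $(u,f)$ and compose them by the rule
$(v,g)\circ(u,f)=(vu,\,g\circ\calc(v)(f))$. The functor
$\pi\colon\calh\to\cali$ takes the first component, and the functor
$\alpha(i)\colon\calc(i)\to\calh$ is given by $c\mapsto(i,c)$ and
$g\mapsto(\id_i,g)$.
\end{definition}

\begin{remark}[Isomorphisms in $\calh$]\label{rem:isomorphisms}
If $u$ and $f$ are invertible, then $(u,f)$ has the inverse
$(u^{-1},\calc(u^{-1})(f^{-1}))$. The functor $\alpha(i)$ identifies $\calc(i)$
with the subcategory of morphisms lying over $\id_i$. In particular it is
faithful and reflects isomorphisms.
\end{remark}

\begin{lemma}[Induction from a vertex category]\label{lem:key}
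For each object $i$ of $\cali$, the functor $\alpha(i)_*$ is exact, and
$\alpha(i)_*\uR\cong\pi^*R\mor_\cali(?,i)$.
\end{lemma}

\begin{proof}
Since $\alpha(i)(g)\circ(u,f)=(u,gf)$, the decomposition \eqref{equ:morphisms} is
natural in $c$. So \eqref{equ:Yoneda} gives, naturally in the $R\calc(i)$-module
$M$,
\[
\bigl(\alpha(i)_*M\bigr)(j,d)\;\cong\;
\bigoplus_{u\colon j\to i}M\bigl(\calc(u)(d)\bigr).
\]
The right side is exact in $M$. For $M=\uR$ it is $R\mor_\cali(j,i)$, and the
isomorphism is $r\otimes\varphi\mapsto r\cdot\pi(\varphi)$. This is natural in
$(j,d)$ because $\pi$ is a functor.
\end{proof}

\begin{definition}[Finite model]
A \emph{finite $\cali$-$CW$-model for the classifying $\cali$-space} is a functor
$E\cali$ from $\cali^{\mathrm{op}}$ to spaces which has contractible values and
is built in finitely many stages
$\emptyset=E\cali_{-1}\subseteq\cdots\subseteq E\cali_s=E\cali$. Here $E\cali_n$
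arises from $E\cali_{n-1}$ by attaching a finite set of cells
$\mor_\cali(?,i_\lambda)\times D^n$, $\lambda\in\Lambda_n$, along natural maps
defined on $\mor_\cali(?,i_\lambda)\times S^{n-1}$.
\end{definition}

\begin{corollary}[Resolution by induced modules]\label{cor:sequence}
A finite model $E\cali$ gives an exact sequence of $R\calh$-modules
\[
0\to\bigoplus_{\lambda\in\Lambda_s}\alpha(i_\lambda)_*\uR\to\cdots\to
\bigoplus_{\lambda\in\Lambda_0}\alpha(i_\lambda)_*\uR\to\uR\to0.
\]
\end{corollary}

\begin{proof}
The cellular $n$-chains of $E\cali$ form the $R\cali$-module
$\bigoplus_{\lambda\in\Lambda_n}R\mor_\cali(?,i_\lambda)$. The augmented
cellular chain complex is exact, since every $E\cali(j)$ is contractible. Apply
the exact functor $\pi^*$, and use $\pi^*\uR=\uR$ and Lemma~\ref{lem:key}.
\end{proof}

\section{The Homotopy Colimit Formula}\label{sec:formula}

We can now state and prove the theorem. Its parts are numbered as
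in~\cite{FLS2}.

\begin{theorem}[Homotopy Colimit Formula, Theorem~4.1 of
Fiore--L\"uck--Sauer~\cite{FLS2}]\label{the:main}
Suppose that the small category $\cali$ has a finite $\cali$-$CW$-model $E\cali$,
with $n$-cells $\mor_\cali(?,i_\lambda)\times D^n$ for $\lambda\in\Lambda_n$.
The following hold for the homotopy colimit $\calh$ of any functor
$\calc\colon\cali\to\CATS$.
\begin{enumerate}
\item\label{main:df} If $\cali$ and all $\calc(i)$ are directly finite, so is
$\calh$.

\item\label{main:EI} If $\cali$ and all $\calc(i)$ are EI-categories, and
$\calc(u)(c)\cong c$ whenever $u\in\aut(i)$ and $c$ is an object of $\calc(i)$,
then $\calh$ is an EI-category.

\item\label{main:FP} If all $\calc(i)$ are of type (FP$_R$), so is $\calh$.

\item\label{main:FF} If all $\calc(i)$ are of type (FF$_R$), so is $\calh$.

\item\label{main:o} If all $\calc(i)$ are of type (FP$_R$), then in $K_0(R\calh)$
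\[
o(\calh;R)=\sum_{n\geq0}(-1)^n\sum_{\lambda\in\Lambda_n}
\alpha(i_\lambda)_*\,o(\calc(i_\lambda);R).
\]

\item\label{main:chi} If $\cali$ is directly finite and all $\calc(i)$ are
directly finite and of type (FP$_R$), then
\begin{align*}
\chi_f(\calh;R)&=\sum_{n\geq0}(-1)^n\sum_{\lambda\in\Lambda_n}
\alpha(i_\lambda)_*\,\chi_f(\calc(i_\lambda);R),\\
\chi(\calh;R)&=\sum_{n\geq0}(-1)^n\sum_{\lambda\in\Lambda_n}
\chi(\calc(i_\lambda);R).
\end{align*}
If moreover $R$ is Noetherian, then
\[
\chi(B\calh;R)=\sum_{n\geq0}(-1)^n\sum_{\lambda\in\Lambda_n}
\chi(B\calc(i_\lambda);R).
\]

\item\label{main:L2} If $\cali$ is directly finite and all $\calc(i)$ are
directly finite and of type ($L^2$), then $\calh$ is of type ($L^2$), and
\begin{align*}
\chi_f^{(2)}(\calh)&=\sum_{n\geq0}(-1)^n\sum_{\lambda\in\Lambda_n}
\alpha(i_\lambda)_*\,\chi_f^{(2)}(\calc(i_\lambda)),\\
\chi^{(2)}(\calh)&=\sum_{n\geq0}(-1)^n\sum_{\lambda\in\Lambda_n}
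\chi^{(2)}(\calc(i_\lambda)).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{main:df} If $(v,g)\circ(u,f)=\id$, then $v$ and $g$ have right inverses, so
they are invertible by direct finiteness. Then $(v,g)$ is invertible by
Remark~\ref{rem:isomorphisms}, and $(u,f)$ must be its inverse.

\smallskip\noindent
\ref{main:EI} Let $(u,f)$ be an endomorphism of $(i,c)$. Then $u$ is invertible.
So is $f\colon\calc(u)(c)\to c$, being a morphism between isomorphic objects of
an EI-category. Now use Remark~\ref{rem:isomorphisms}.

\smallskip\noindent
\ref{main:FP}, \ref{main:FF}, and \ref{main:o} By Lemma~\ref{lem:key}, the
functor $\alpha(i)_*$ takes a finite projective, respectively finite free,
resolution of $\uR$ to a resolution of $\alpha(i)_*\uR$ of the same kind. In
particular $o(\alpha(i)_*\uR)=\alpha(i)_*\,o(\calc(i);R)$. Apply
Lemma~\ref{lem:additivity}~\ref{add:o} to the sequence of
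Corollary~\ref{cor:sequence}.

\smallskip\noindent
\ref{main:chi} By \ref{main:df} and Remark~\ref{rem:isomorphisms},
Lemma~\ref{lem:splitting} applies to $F=\alpha(i)$. Tensoring its isomorphism
over $R[y]$ with $R$ and taking ranks gives
$\rk_{R\calh}\circ\,\alpha(i)_*=\alpha(i)_*\circ\rk_{R\calc(i)}$ on
$K_0(R\calc(i))$. The first two formulas are therefore the images of
\ref{main:o} under $\rk_{R\calh}$ and $\epsilon\circ\rk_{R\calh}$.

For the third, define $\rho_\Gamma\colon K_0(R\Gamma)\to\IZ$ by
$[P]\mapsto\rk_R(P\otimes_{R\Gamma}\uR)$. Induction is transitive, so
$\rho_\calh\circ\alpha(i)_*=\rho_{\calc(i)}$. If $P_*$ is a finite projective
$R\Gamma$-resolution of $\uR$ and $R$ is Noetherian, then the cycles, boundaries,
and homology of $P_*\otimes_{R\Gamma}\uR$ are finitely generated. Additivity of
$\rk_R$ and \eqref{equ:homology} then give
$\rho_\Gamma(o(\Gamma;R))=\chi(B\Gamma;R)$. So the third formula is the image of
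\ref{main:o} under $\rho_\calh$.

\smallskip\noindent
\ref{main:L2} Let $P_*$ be a projective $\IC\calc(i)$-resolution of $\uC$. By
Lemma~\ref{lem:key}, $\alpha(i)_*P_*$ is a projective resolution of
$\alpha(i)_*\uC$. Lemma~\ref{lem:splitting} again applies to $\alpha(i)$, and for
each object $y$ of $\calh$ it gives an isomorphism of chain complexes
\[
S_y\alpha(i)_*P_*\otimes_{\IC[y]}\caln(y)\;\cong\;
\bigoplus_{x\in X_y}\bigl(S_xP_*\otimes_{\IC[x]}\caln(x)\bigr)
\otimes_{\caln(x)}\caln(y).
\]
Here the homomorphisms $\aut(x)\to\aut(y)$ are injective because $\alpha(i)$ is
faithful. Theorem~\ref{the:dimension} now yields
\[
b_n^{(2)}\bigl(\alpha(i)_*\uC;y\bigr)=\sum_{x\in X_y}b_n^{(2)}(\uC;x).
\]
As $\overline{y}$ runs through $\iso(\calh)$, each class in $\iso(\calc(i))$
occurs exactly once on the right. Hence $\alpha(i)_*\uC$ is of type ($L^2$), and
by absolute convergence
$\chi_f^{(2)}(\alpha(i)_*\uC)=\alpha(i)_*\,\chi_f^{(2)}(\calc(i))$. Applying
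Lemma~\ref{lem:additivity}~\ref{add:L2} to the sequence of
Corollary~\ref{cor:sequence} shows that $\calh$ is of type ($L^2$) and proves the
first formula. The second is its image under $\epsilon$.
\end{proof}

The extension to pseudo functors, obtained in~\cite{FLS2} by strictification,
comes from the same proof.

\begin{corollary}[Pseudo functors, Corollary~4.2 of
Fiore--L\"uck--Sauer~\cite{FLS2}]
In Theorem~\ref{the:main} it suffices that $\calc$ be a pseudo functor.
\end{corollary}

\begin{proof}
Let $\calc_{v,u}\colon\calc(v)\calc(u)\Rightarrow\calc(vu)$ and
$\calc_i\colon\id\Rightarrow\calc(\id_i)$ be the coherence isomorphisms. The
morphism sets of $\calh$ are still \eqref{equ:morphisms}, but now the identities
are the pairs $(\id_i,\calc_i^{-1})$, and
\[
(v,g)\circ(u,f)=\bigl(vu,\,g\circ\calc(v)(f)\circ\calc_{v,u}^{-1}\bigr),\qquad
\alpha(i)(g)=\bigl(\id_i,\,g\circ\calc_i^{-1}\bigr).
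\]
We check the three places where the second component of a composite was used.
The identity $\alpha(i)(g)\circ(u,f)=(u,gf)$ in Lemma~\ref{lem:key} holds by
naturality of $\calc_i$ and the unit axiom. In Remark~\ref{rem:isomorphisms},
$\alpha(i)$ still identifies $\calc(i)$ with the morphisms over $\id_i$. If $u$
and $f$ are invertible, then $\calc(u)$ is an equivalence, so $(u,f)\circ-$ is
bijective on morphism sets, and $(u,f)$ is still invertible. Lastly, in
part~\ref{main:df}, the equation $(v,g)\circ(u,f)=\id$ makes
$g\circ\calc(v)(f)$ invertible, so $g$ still has a right inverse.
\end{proof}

\begin{remark}[Indexing categories of type (FF$_R$)]
The model $E\cali$ entered only through its cellular chains. The proof therefore
applies to any finite free $R\cali$-resolution of $\uR$, with $\Lambda_n$ a basis
in degree $n$ and with $R=\IC$ in part~\ref{main:L2}.
\end{remark}

\section{Examples of the Resolution by Induced Modules}\label{sec:examples}

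The homotopy pushout was treated in the Introduction. Here is the sequence of
Corollary~\ref{cor:sequence} in two more of the situations considered in
\cite[Section~5]{FLS2}.

\begin{example}[Terminal object]
For a terminal object $t$ of $\cali$, the single $0$-cell $\mor_\cali(?,t)$ is a
finite model. The sequence reduces to an isomorphism $\alpha(t)_*\uR\cong\uR$.
Thus $\alpha(t)_*$ carries each projective resolution of the constant module
over $\calc(t)$ to one over $\calh$.
\end{example}

\begin{example}[Homotopy orbits]\label{exa:orbits}
Let a group $G$ act on a category $\calc$, and suppose $BG$ has a finite model
with $c_n$ cells of dimension $n$. Its universal covering serves as $E\cali$, and
the $n$-th term of the sequence is a sum of $c_n$ copies of $\alpha_*\uR$. This
accounts for the factor $\chi(BG)$ in the formulas for homotopy orbits. If
$\calc$ is a group $K$, then $\calh=K\rtimes G$, and Lemma~\ref{lem:key} says
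that $R\calh$ is flat over $RK$ and that $R\otimes_{RK}R\calh\cong RG$.
\end{example}

\section{Comparison with Results of Fiore--L\"uck--Sauer and Others}
\label{sec:comparison}

\subsection{Comparison with the Original Proof}
The proof in~\cite{FLS2} starts from the $\calh$-spaces $E^\calh(i)$ obtained by
inducing up the bar constructions of the $\calc(i)$, and makes them into a
functor of $i$. The tensor product $E\cali\otimes_\cali E^\calh$ is shown to be
objectwise contractible, using a homotopy invariance theorem for tensor products
of diagrams of spaces. It is shown to have the homotopy type of an
$\calh$-$CW$-complex, using cellular approximation and gluing along cofibrations.
An induction over skeleta, based on the finiteness obstruction for chain
complexes, then gives part~\ref{main:o}, and the $L^2$-case is indicated as a
variation. The algebraic version in \cite[Subsection~4.2]{FLS2}, which allows
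indexing categories of type (FP$_R$), also works with the functor $E^\calh$.

The decomposition \eqref{equ:morphisms} and the Yoneda Lemma are already used
in~\cite{FLS2}, for spaces, in the proof of contractibility. Our simplification
comes from applying them to the constant module. In the light of
Lemma~\ref{lem:key}, the chains of $E^\calh(i)$ are a free resolution of
$\pi^*R\mor_\cali(?,i)$ which is functorial in $i$. But the maps between these
modules are supplied by $\pi^*$ before anything is resolved. One may therefore
resolve each of them separately and arbitrarily, and the functor $E^\calh$, its
homotopy theory, and the strictification of pseudo functors all drop out. The
elementary parts~\ref{main:df} and~\ref{main:EI}, and the passage from
\ref{main:o} to $\chi_f$ and $\chi$, are essentially as in~\cite{FLS2}, where
induction for von Neumann algebras is likewise used for part~\ref{main:L2}.

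\subsection{Comparison with Serre's Argument for Groups}
When a group acts on an acyclic complex, the cellular chains resolve the trivial
module by modules induced from the stabilizers. Since induction from a subgroup
is exact, finiteness properties and Euler characteristics can be read off from
this resolution. This is a classical method of Serre~\cite{Serre}, see also
Brown~\cite[Chapter~IX]{Brown}, and Example~\ref{exa:orbits} includes an instance
of it. Corollary~\ref{cor:sequence} is the analogue in which vertex categories
take the place of stabilizers. Induction with a functor is not exact in general.
The exactness in Lemma~\ref{lem:key} is a case of a known criterion, namely that
every component of every comma category $y\downarrow F$ have an initial object,
see Husainov~\cite[Lemma~1.2 and the proof of Proposition~1.3]{Husainov}.

\subsection{Comparison with Other Colimit Formulas}
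Leinster~\cite[Proposition~2.8]{Leinster} proved a formula of the same shape for
his Euler characteristic of finite categories. Gallauer~\cite{Gallauer} and
Ponto--Shulman~\cite{PontoShulman} proved formulas for traces on homotopy
colimits of dualizable objects in derivators. Berman~\cite{Berman} gave a short
induction over simplices for diagrams of finite complexes indexed by a finite
$\infty$-category, and noted that it works for any invariant that is additive on
homotopy pushouts. In the present setting, such a principle plays the role of
Lemma~\ref{lem:additivity}. To reach Theorem~\ref{the:main} from it, one would
still have to express the constant $R\calh$-module through induced modules and
to compute their invariants, which is what Lemmas~\ref{lem:key}
and~\ref{lem:splitting} do.

\begin{thebibliography}{99}

\bibitem{Berman}
J.~D. Berman.
\newblock Euler characteristics of finite homotopy colimits.
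\newblock arXiv:1811.02481, 2018.

\bibitem{Brown}
K.~S. Brown.
\newblock {\em Cohomology of groups}.
\newblock Graduate Texts in Mathematics 87. Springer, 1982.

\bibitem{FLS1}
T.~M. Fiore, W.~L\"uck, and R.~Sauer.
\newblock Finiteness obstructions and Euler characteristics of categories.
\newblock {\em Adv. Math.}, 226:2371--2469, 2011. arXiv:0908.3417.

\bibitem{FLS2}
T.~M. Fiore, W.~L\"uck, and R.~Sauer.
\newblock Euler characteristics of categories and homotopy colimits.
\newblock {\em Doc. Math.}, 16:301--354, 2011. arXiv:1007.3868.

\bibitem{Gallauer}
M.~Gallauer.
\newblock Traces in monoidal derivators, and homotopy colimits.
\newblock arXiv:1303.0153, 2013.

\bibitem{Husainov}
A.~A. Husainov.
\newblock The homology groups of a partial trace monoid action.
\newblock arXiv:1111.0854, 2011.

\bibitem{Leinster}
T.~Leinster.
\newblock The Euler characteristic of a category.
\newblock {\em Doc. Math.}, 13:21--49, 2008.

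\bibitem{Lueck1989}
W.~L\"uck.
\newblock {\em Transformation groups and algebraic $K$-theory}.
\newblock Lecture Notes in Mathematics 1408. Springer, 1989.

\bibitem{Lueck2002}
W.~L\"uck.
\newblock {\em $L^2$-invariants: theory and applications to geometry and
$K$-theory}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 44. Springer, 2002.

\bibitem{PontoShulman}
K.~Ponto and M.~Shulman.
\newblock The linearity of traces in monoidal categories and bicategories.
\newblock arXiv:1406.7854, 2014.

\bibitem{Quillen}
D.~Quillen.
\newblock Higher algebraic $K$-theory I.
\newblock In {\em Algebraic $K$-theory I}, Lecture Notes in Mathematics 341,
pages 85--147. Springer, 1973.

\bibitem{Serre}
J.-P. Serre.
\newblock Cohomologie des groupes discrets.
\newblock In {\em Prospects in mathematics}, Annals of Mathematics Studies 70,
pages 77--169. Princeton University Press, 1971.

\end{thebibliography}

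\end{document}
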